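\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\KL}{D_{\mathrm{KL}}}
\newcommand{\dH}{d_{\mathrm H}}
\newcommand{\eps}{\epsilon}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ff}{{\bs{f\!f}}}
\newcommand{\noise}{\bs{\varepsilon}}
\newcommand{\res}{\hat{\bs{\varepsilon}}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}

\title{An elementary proof of contraction for sparse variational\\
Gaussian process regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

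\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{nieman2022} on the
contraction rate of the inducing variables variational posterior in Gaussian process
regression. The proof uses no tests, sieves or entropy bounds, and no contraction
result for the true posterior. It rests on one Gaussian integral, the inequality
$\log t\le t-1$ and the completion of a square. Under the original hypotheses it gives
a stronger conclusion, namely a finite-sample bound on the mean squared Hellinger
distance, with an explicit constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider the random design regression model
\begin{equation}\label{eq:model}
y_i=f(x_i)+\varepsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where the $x_i$ are drawn from a law $G$ on $\calX\subseteq\bbR^d$, the $\varepsilon_i$
are drawn from $\calN(0,\sigma^2)$, and all draws are independent. A Gaussian process
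(GP) prior on $f$ leads to a posterior that is explicit but expensive to compute. The
variational method of \citet{titsias2009} replaces it by a GP that depends on the
responses only through the law of $m$ inducing variables.

\citet{burt2019} bound the Kullback-Leibler (KL) divergence between this approximation
and the posterior. \citet[Theorem~2]{nieman2022} prove a frequentist guarantee: if the
prior covariance left unexplained by the inducing variables is small enough in norm and
in trace, then the approximation contracts around the true function at the rate given by
the concentration function of the prior. Their theorem is the subject of this paper.

The original proof has four stages. Theorem~2.1 of \citet{vaart2008}, which relies on
Borell's inequality and the Cameron-Martin theorem, provides a prior mass bound and a
sieve of small entropy. The testing argument of \citet{ghosal2000} turns these into an
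exponential tail bound for the true posterior. Theorem~5 of \citet{ray2022} transfers
contraction to measures that are close to the posterior in KL-divergence. Finally, that
divergence is estimated from its closed form. Recent work on related approximations
follows the same scheme \citep{nieman2025,kassi2026}. A direct bias-variance analysis is
given by \citet{nieman2023}, for one particular choice of inducing variables.

A much shorter route is known for \emph{tempered} posteriors, in which the likelihood is
raised to a power $\alpha<1$. There a change of measure replaces the tests; see
\citet{walker2001}, \citet{zhang2006} and \citet{bhattacharya2019}, and for variational
approximations \citet{alquier2020} and \citet{yang2020}. These bounds degenerate at
$\alpha=1$, which is the case needed here, and the general results for $\alpha=1$ again
impose testing or entropy conditions \citep{zhang2006,yang2020,zhanggao2020}. For
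general models and priors some additional condition is unavoidable \citep{barron1999}.

We take the change of measure from this literature. Our contribution is the observation
that in GP regression it works at $\alpha=1$ without further conditions, because the
terms that are quadratic in the noise form a square with a favourable sign. This has the
following consequences:
\begin{enumerate}[label=(\roman*)]
\item
The theorem of \citet{nieman2022} can be proved in full generality without any of the
four stages above. Beyond finite-dimensional Gaussian calculations we need only
Fubini's theorem and the inequalities of Jensen, Cauchy-Schwarz and Markov.
\item
The conclusion improves to a second moment bound, valid at every sample size.
\item
Contraction of the true posterior is obtained as a special case.
\end{enumerate}

In Section~\ref{sec:vb} we define the variational posterior and compute its density.
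Section~\ref{sec:rates} introduces the Hellinger distance and the concentration
function. The theorem is stated and proved in Section~\ref{sec:main}, and
Section~\ref{sec:conclusion} comments on the scope of the argument.

\subsection{Notation}
For a vector, $\|\cdot\|$ is the Euclidean norm. For a square matrix $A$ we write
$\|A\|$, $\tr A$ and $|A|$ for its operator norm, trace and determinant. The norm of
$L^2(\calX,G)$ is $\|\cdot\|_{2,G}$. The design points, responses and errors are
collected in $\bs x$, $\bs y$ and $\noise$, and $\bs f,\bs f_0,\bs h\in\bbR^n$ are the
vectors of values of the functions $f,f_0,h$ at the design points.

\section{The inducing variables posterior}\label{sec:vb}

The prior $\Pi$ is the law of a centered GP $f$ with covariance kernel $k$. As usual, the
process is jointly measurable and has paths in $L^2(\calX,G)$. The inducing variables
$\bs u=(u_1,\ldots,u_m)$ are linear functionals of $f$, centered and jointly Gaussian
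with it. They may be chosen as measurable functions of the design $\bs x$, but their
choice does not involve $\bs y$. Both the prior and the inducing variables may change
with $n$. In this section the data are fixed.

Let $K_\ff$, $K_{\bs{fu}}=K_{\bs{uf}}^T$ and $K_{\bs{uu}}$ be the prior covariance
matrices of the vectors in the subscripts, with $K_{\bs{uu}}$ invertible, and put
\[
\bs g=K_{\bs{fu}}K_{\bs{uu}}^{-1}\bs u,\qquad
Q_\ff=K_{\bs{fu}}K_{\bs{uu}}^{-1}K_{\bs{uf}},\qquad
Q_n=\sigma^2I+Q_\ff,\qquad
R=K_\ff-Q_\ff.
\]
Under $\Pi$ we have $\bs g\sim\calN(0,Q_\ff)$ and $\bs f\mid\bs u\sim\calN(\bs g,R)$. In
particular $Q_\ff$ and $R$ are positive semidefinite.

The variational family consists of the laws $\rho$ under which $\bs u$ has an arbitrary
nondegenerate Gaussian distribution and $f\mid\bs u$ has the same law as under $\Pi$.
(Degenerate distributions would give infinite divergence below.) Every such $\rho$
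satisfies
\begin{equation}\label{eq:pyth}
\int\|\bs y-\bs f\|^2\,d\rho=\int\|\bs y-\bs g\|^2\,d\rho+\tr R.
\end{equation}
The variational posterior $\Psi=\Psi(\,\cdot\mid\bs x,\bs y)$ is the member of the
family that minimises $\KL(\rho\,\|\,\Pi(\,\cdot\mid\bs x,\bs y))$, where
$\Pi(\,\cdot\mid\bs x,\bs y)$ is the true posterior in the model \eqref{eq:model}.

We need one Gaussian integral. For $\bs z\in\bbR^n$ and positive semidefinite $S$,
\begin{equation}\label{eq:gauss}
\int e^{-\|\bs z-\bs v\|^2/(2\sigma^2)}\,d\calN(0,S)(\bs v)
=|I+\sigma^{-2}S|^{-1/2}\,e^{-\bs z^T(\sigma^2I+S)^{-1}\bs z/2},
\end{equation}
since both sides equal $(2\pi\sigma^2)^{n/2}$ times the density of
$\calN(0,S)*\calN(0,\sigma^2I)$ at $\bs z$. It gives the following form of the solution
found by \citet{titsias2009}, which we prove for completeness.

\begin{lemma}\label{lem:density}
The density of $\Psi$ with respect to $\Pi$ is
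\begin{equation}\label{eq:density}
r=|I+\sigma^{-2}Q_\ff|^{1/2}
\exp\Big(\frac12\bs y^TQ_n^{-1}\bs y-\frac{\|\bs y-\bs g\|^2}{2\sigma^2}\Big),
\end{equation}
and the residual vector $\res:=\int(\bs y-\bs g)\,d\Psi$ equals
$\sigma^2Q_n^{-1}\bs y$.
\end{lemma}

\begin{proof}
By \eqref{eq:gauss} we have $\int r\,d\Pi=1$ for every $\bs y$. As $\log r$ is a concave
quadratic function of $\bs u$ alone, the law $d\rho^*=r\,d\Pi$ belongs to the family. By
Bayes' formula, for every $\rho$ in the family,
\[
\KL\big(\rho\,\|\,\Pi(\,\cdot\mid\bs x,\bs y)\big)-\KL(\rho\,\|\,\rho^*)
=c+\frac1{2\sigma^2}\int\big(\|\bs y-\bs f\|^2-\|\bs y-\bs g\|^2\big)\,d\rho,
\]
with $c$ independent of $\rho$. By \eqref{eq:pyth} the integral is independent of $\rho$
too, so $\Psi=\rho^*$. Differentiating the identity $\int r\,d\Pi=1$ with respect to
$\bs y$ gives $Q_n^{-1}\bs y-\sigma^{-2}\res=0$.
\end{proof}

\section{Hellinger distance and concentration function}\label{sec:rates}

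From now on the data follow \eqref{eq:model} with a fixed function
$f_0\in L^2(\calX,G)$, so that $\bs y=\bs f_0+\noise$. We write $\E_0$ for the
expectation over the data and $\E_{\bs x}$ for the expectation over the design.

Let $p_f(x,y)=(2\pi\sigma^2)^{-1/2}e^{-(y-f(x))^2/(2\sigma^2)}$ be the density of one
observation. The Hellinger distance between $f$ and $f_0$ is defined by
\[
\dH(f,f_0)^2=\frac12\iint\big(\sqrt{p_f}-\sqrt{p_{f_0}}\big)^2\,dy\,dG(x)
=1-\iint\sqrt{p_f\,p_{f_0}}\,dy\,dG(x).
\]
Since the observations are independent, for every fixed $f$ we have
\begin{equation}\label{eq:affinity}
\E_0\exp\Big(\frac{\|\noise\|^2-\|\bs y-\bs f\|^2}{4\sigma^2}\Big)
=\E_0\prod_{i=1}^n\sqrt{\frac{p_f}{p_{f_0}}(x_i,y_i)}
=\big(1-\dH(f,f_0)^2\big)^n\le e^{-n\dH(f,f_0)^2}.
\end{equation}

Let $\bbH$ be the reproducing kernel Hilbert space of $k$. Rates are expressed through
the concentration function of \citet{vaart2008},
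\[
\varphi_{f_0}(\eps)=\inf_{h\in\bbH:\,\|h-f_0\|_{2,G}\le\eps}\|h\|_\bbH^2
-\log\Pi(f:\|f\|_{2,G}\le\eps).
\]
We use nothing about this function other than its definition.

\section{Main result}\label{sec:main}

The hypotheses of the next theorem and its conclusion \eqref{eq:contraction} are those
of \citet[Theorem~2]{nieman2022}. The bound \eqref{eq:moment} is the strengthening
announced in the introduction.

\begin{theorem}\label{thm:main}
Let $f_0\in L^2(\calX,G)$ and let $\eps_n\to0$ be positive numbers with
$n\eps_n^2\to\infty$. Assume that, for a constant $C>0$,
\begin{equation}\label{eq:hyp}
\varphi_{f_0}(\eps_n)\le n\eps_n^2,\qquad
\E_{\bs x}\|K_\ff-Q_\ff\|\le C,\qquad
\E_{\bs x}\tr(K_\ff-Q_\ff)\le Cn\eps_n^2.
\end{equation}
Then
\begin{equation}\label{eq:moment}
\E_0\int\dH(f,f_0)^2\,d\Psi(f\mid\bs x,\bs y)
\le\Big(1+\frac{6+5C}{4\sigma^2}\Big)\eps_n^2.
\end{equation}
In particular, whenever $M_n\to\infty$,
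\begin{equation}\label{eq:contraction}
\E_0\Psi\big(f:\dH(f,f_0)\ge M_n\eps_n\mid\bs x,\bs y\big)\to0.
\end{equation}
\end{theorem}

\begin{proof}
Insert the two bounds of Lemma~\ref{lem:terms} below, with $\eps=\eps_n$, into
Lemma~\ref{lem:risk} below, and take the infimum over $h\in\bbH$ with
$\|h-f_0\|_{2,G}\le\eps_n$. This gives
\begin{equation}\label{eq:oracle}
n\E_0\int\dH(f,f_0)^2\,d\Psi
\le\Big(1+\frac{\E_{\bs x}\|R\|}{\sigma^2}\Big)\varphi_{f_0}(\eps_n)
+\frac{3n\eps_n^2}{2\sigma^2}+\frac{\E_{\bs x}\tr R}{4\sigma^2}.
\end{equation}
Now \eqref{eq:hyp} yields \eqref{eq:moment}. By Markov's inequality the expectation in
\eqref{eq:contraction} is then at most a constant times $M_n^{-2}$.
\end{proof}

The first lemma contains the idea of the proof. Its opening step is the change of
measure used by \citet{zhang2006} and in the other work on tempered posteriors cited
above. The step that removes the need for tempering is \eqref{eq:square}.

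\begin{lemma}\label{lem:risk}
For every $f_0\in L^2(\calX,G)$,
\[
n\E_0\int\dH(f,f_0)^2\,d\Psi
\le\E_{\bs x}\Big(\frac12\log|I+\sigma^{-2}Q_\ff|
+\frac12\bs f_0^TQ_n^{-1}\bs f_0+\frac{\tr R}{4\sigma^2}\Big).
\]
\end{lemma}

\begin{proof}
Put
\[
W=\exp\Big(n\dH(f,f_0)^2+\frac{\|\noise\|^2-\|\bs y-\bs f\|^2}{4\sigma^2}\Big),
\qquad Z=\int W\,d\Pi.
\]
The prior does not depend on the data, so $\E_0Z\le1$ by \eqref{eq:affinity} and
Fubini's theorem. From $\log t\le t-1$ and $d\Psi=r\,d\Pi$ we get
\begin{equation}\label{eq:change}
\int\log\frac Wr\,d\Psi\le Z-1.
\end{equation}
By Lemma~\ref{lem:density} the integrand is
\[
\log\frac Wr=n\dH(f,f_0)^2-\frac12\log|I+\sigma^{-2}Q_\ff|+\frac{V}{4\sigma^2},
\]
where
\[
V=\|\noise\|^2-2\bs y^T\res+2\|\bs y-\bs g\|^2-\|\bs y-\bs f\|^2.
\]
We apply in turn \eqref{eq:pyth}, Jensen's inequality and $\bs y=\bs f_0+\noise$ to
obtain
\begin{align}
\int V\,d\Psi
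&=\|\noise\|^2-2\bs y^T\res+\int\|\bs y-\bs g\|^2\,d\Psi-\tr R\nonumber\\
&\ge\|\noise\|^2-2\bs y^T\res+\|\res\|^2-\tr R\nonumber\\
&=\|\noise-\res\|^2-2\bs f_0^T\res-\tr R.\label{eq:square}
\end{align}
Discard the square and substitute $\res=\sigma^2Q_n^{-1}\bs y$. Then \eqref{eq:change}
gives
\[
n\int\dH(f,f_0)^2\,d\Psi
\le Z-1+\frac12\log|I+\sigma^{-2}Q_\ff|+\frac12\bs f_0^TQ_n^{-1}\bs y
+\frac{\tr R}{4\sigma^2}.
\]
The variable $\bs f_0^TQ_n^{-1}\bs y$ is integrable, because
$\|Q_n^{-1}\|\le\sigma^{-2}$ and $f_0\in L^2(\calX,G)$. Since $Q_n$ is a function of
$\bs x$, its conditional mean given $\bs x$ is $\bs f_0^TQ_n^{-1}\bs f_0$. Taking
expectations and using $\E_0Z\le1$ completes the proof.
\end{proof}

It remains to match the determinant and the quadratic form with the two terms of the
concentration function. For the first we restrict the prior to a ball and apply Jensen's
inequality, as in the usual lower bound for a marginal likelihood \citep{ghosal2000}. For
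the second we split $f_0$ into $h$ and $f_0-h$, as \citet{nieman2022} do in the proof of
their Lemma~3.

\begin{lemma}\label{lem:terms}
For every $\eps>0$, $f_0\in L^2(\calX,G)$ and $h\in\bbH$,
\begin{align}
\frac12\E_{\bs x}\log|I+\sigma^{-2}Q_\ff|
&\le-\log\Pi(f:\|f\|_{2,G}\le\eps)+\frac{n\eps^2}{2\sigma^2},\label{eq:det}\\
\frac12\E_{\bs x}\bs f_0^TQ_n^{-1}\bs f_0
&\le\Big(1+\frac{\E_{\bs x}\|R\|}{\sigma^2}\Big)\|h\|_\bbH^2
+\frac{n\|f_0-h\|_{2,G}^2}{\sigma^2}.\label{eq:quad}
\end{align}
\end{lemma}

\begin{proof}
Let $B=\{f:\|f\|_{2,G}\le\eps\}$; we may assume $\Pi(B)>0$. By $Q_\ff\le K_\ff$, formula
\eqref{eq:gauss} at $\bs z=0$, and Jensen's inequality for $\Pi(\,\cdot\mid B)$,
\begin{align*}
|I+\sigma^{-2}Q_\ff|^{-1/2}\ge|I+\sigma^{-2}K_\ff|^{-1/2}
&=\int e^{-\|\bs f\|^2/(2\sigma^2)}\,d\Pi\\
&\ge\Pi(B)\exp\Big(-\frac1{2\sigma^2}\int\|\bs f\|^2\,d\Pi(f\mid B)\Big).
\end{align*}
Take logarithms and then expectations. Since
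$\E_{\bs x}\|\bs f\|^2=n\|f\|_{2,G}^2\le n\eps^2$ for $f\in B$, we obtain
\eqref{eq:det}.

Next let $\bs v=Q_n^{-1}\bs f_0$ and
$t=\bs f_0^TQ_n^{-1}\bs f_0=\sigma^2\|\bs v\|^2+\bs v^TQ_\ff\bs v$. Then
\[
\|\bs v\|^2\le\sigma^{-2}t,\qquad
\bs v^TK_\ff\bs v=\bs v^TQ_\ff\bs v+\bs v^TR\bs v\le(1+\sigma^{-2}\|R\|)\,t.
\]
By the reproducing property, $\bs v^T\bs h$ is the inner product in $\bbH$ of $h$ with
the function $\sum_iv_ik(x_i,\cdot\,)$, whose squared norm is $\bs v^TK_\ff\bs v$. As
$t=\bs v^T\bs h+\bs v^T(\bs f_0-\bs h)$, the Cauchy-Schwarz inequality gives
\[
\frac{t^2}2\le(\bs v^T\bs h)^2+\big(\bs v^T(\bs f_0-\bs h)\big)^2
\le t\Big((1+\sigma^{-2}\|R\|)\|h\|_\bbH^2+\sigma^{-2}\|\bs f_0-\bs h\|^2\Big).
\]
Hence $t/2$ is at most the last bracket, also when $t=0$. Taking expectations gives
\eqref{eq:quad}.
\end{proof}

\begin{remark}
The conditions $\eps_n\to0$ and $n\eps_n^2\to\infty$ were not used, so \eqref{eq:moment}
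holds at each $n$ for which \eqref{eq:hyp} does. Moreover, if $\bs u$ is a maximal
linearly independent subfamily of $f(x_1),\ldots,f(x_n)$, then $\bs g=\bs f$, $R=0$, and
$\Psi$ is the true posterior. In that case \eqref{eq:oracle} shows that, for every $n$
and every $\eps>0$,
\[
\E_0\int\dH(f,f_0)^2\,d\Pi(f\mid\bs x,\bs y)
\le\frac{\varphi_{f_0}(\eps)}n+\frac{3\eps^2}{2\sigma^2}.
\]
For the true posterior, related bounds on the quadratic risk were proved with tests by
\citet{vaart2011}. A log-determinant plus a squared $\bbH$-norm also appears in the
bound of \citet{seeger2008}, which concerns the cumulative loss of the predictive
distributions.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

We have derived the contraction theorem of \citet{nieman2022} directly from the density
of the variational posterior. Each hypothesis enters in one place. The small ball
probability controls the determinant in Lemma~\ref{lem:risk}, the approximation term and
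the norm condition control the quadratic form, and the trace condition controls the last
term. As the hypotheses are unchanged, the applications in their paper to the Mat\'ern,
squared exponential and series priors carry over with the conclusion \eqref{eq:moment}.

The argument uses that both the prior and the noise are Gaussian, so it does not replace
the testing approach in other models. It also bypasses, and does not reprove, two
intermediate results of the original proof: the exponential tail bound for the true
posterior and the bound on the KL-divergence between the two posteriors. It would be of
interest to know whether \eqref{eq:square} has a counterpart for non-conjugate models,
such as GP classification.

\end{document}
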